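\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\epsilon}
\newcommand{\TV}{\mathrm{TV}}

\title{\Large Country Ranking under Widespread Measurement Bias: A Sharp Identification Condition and Minimax Sample Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Country rankings from large-scale assessments are reliable only if differences in proficiency can be separated from differential item functioning (DIF). Ouyang, Chen, Li and Xu (2025) achieve this, without anchor items or a reference group, when the DIF effects have the smallest $L_1$ norm among all equivalent models. If the effects share a sign, this requires most item--country pairs to be free of DIF. We show that the decisive quantity is the edge connectivity $\lambda$ between countries in the graph of DIF-free pairs. For almost all values of the nonzero effects, sparsity identifies the country means if and only if $\lambda\ge2$, and $2p$ DIF-free pairs can achieve this for $p$ countries. We give an estimator that is consistent in this whole range and oracle-efficient after a refit. It remains consistent almost everywhere under the $L_1$ condition, and it has a polynomial-time version. We also find the minimax number of students per country. With $J$ items and $\lambda p$ even, it is $(J/\lambda)^{2\kappa}$ up to a factor $(p\log J)^{O(\kappa)}$, where $\kappa=\lambda p/\{(\lambda-2)p+2\}$. The required sample is infinite for $\lambda=1$, exponential in $p$ for $\lambda=2$, and polynomial for $\lambda\ge3$.
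\end{abstract}

\section{Introduction}

International large-scale assessments (ILSAs), such as PISA and TIMSS, rank education systems by the country means of an item response theory (IRT) model. Translation, culture and curriculum can make an item easier in one country than in another for equally proficient students. This is differential item functioning (DIF). Because DIF is confounded with the country means, every ranking rests on an assumption about it. In an ILSA that assumption cannot rely on known anchor items or on a natural reference country.

Available methods include alignment (Muth\'en and Asparouhov, 2014), clustering of relative item difficulties (Bechger and Maris, 2015; Pohl et al., 2021), and linking with nonconvex losses, including the $L_0$ loss, which Robitzsch (2025) compares by simulation. The strongest guarantee that we know for many groups is Proposition~2 of Ouyang et al.\ (2025), which builds on Chen et al.\ (2023). It gives consistency, without a rate, when the true DIF matrix has minimal $L_1$ norm. Those authors ask how far this assumption can be relaxed, and they note that the natural relaxations have no known polynomial-time algorithm. The review of Wallin and Huang (2026) still lists anchor-free identification under widespread DIF as open.

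Two other lines of work are close. Terbeck and Davies (1998) and Davies (2012) study sparsest decompositions of two-way tables. The former characterize the patterns that are identifiable for \emph{all} values of the nonzero entries, and show that the $L_1$ criterion recovers them. In the recovery of node values from corrupted pairwise differences, consistency around cycles is an established tool (Chen and Goldsmith, 2014; Lerman and Shi, 2022), and Chen et al.\ (2016) relate recovery over finite alphabets to minimum cuts. We borrow the counting criterion and the use of cycles from this literature.

This paper determines what is possible for \emph{almost all} values of the DIF effects and an arbitrary unknown pattern. We give a necessary and sufficient condition for identification by sparsity, and an estimator that is consistent whenever it holds. We then prove upper and lower bounds on the sample size with the same exponent, and show that the linking step can be done in polynomial time.

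Section~\ref{sec:back} states the questions, the model and the $L_1$ result. Section~\ref{sec:meth} presents the condition and the estimator. Sections~\ref{sec:size} and~\ref{sec:comp} treat sample size and computation, and Section~\ref{sec:conc} describes what remains open. All proofs are in the Appendix.

\section{Background}\label{sec:back}

\subsection{Research Questions}

We address three questions.
\begin{itemize}
\item[(Q1)] For which patterns of DIF does sparsity determine the country means?
\item[(Q2)] How many students are needed to rank the countries when the pattern is unknown?
\item[(Q3)] Can the ranking be computed efficiently?
\end{itemize}

\subsection{The IRT Model under Measurement Non-Invariance}

There are $N$ students, $p\ge2$ countries and $J\ge3$ binary items. A student $i$ from country $k$ has proficiency $\theta_i\sim\mathcal N(\mu_k,\sigma_k^2)$. Given $\theta_i$, the responses are independent, with
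\[
P(Y_{ij}=1\mid\theta_i)=\psi(a_j\theta_i+d_j+\gamma_{jk}),\qquad \psi(x)=e^x/(1+e^x).
\]
The scale is fixed by $a_1=1$ and $\sum_k\mu_k=0$. Put $b_j=d_j/a_j$, $\delta_{jk}=\gamma_{jk}/a_j$ and
\begin{equation}\label{eq:B}
B_{jk}=b_j+\mu_k+\delta_{jk}.
\end{equation}
If $\theta_i=\mu_k+\sigma_k\xi_i$, the logit equals $a_j\sigma_k\xi_i+a_jB_{jk}$. The data therefore depend on $(a,\sigma,B)$ only. Any triple $(b',\mu',\delta')$ that satisfies \eqref{eq:B} with $\sum_k\mu'_k=0$ is called a \emph{decomposition} of $B$. Unprimed symbols denote the true values.

We assume $R^{-1}<a_j,\sigma_k<R$ and $|B_{jk}|<R$ for a known $R\ge2$, and write $C_R$ for constants that depend on $R$ only. Students are independent and have unit weights, and booklets are assigned independently of proficiency and responses. Every item belongs to a triple of items that at least $n$ students of each country take together. In asymptotic statements, $J$, $p$ and the parameters are fixed. The country--booklet pairs are then i.i.d., with positive probability for each of these triples in each country, so that $n$ is of order $N$.

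\begin{lemma}\label{lem:first}
There is an estimator $(\tilde a,\tilde B)$ such that, for every $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\begin{equation}\label{eq:cal}
\|\tilde a-a\|_\infty\le\eps\quad\text{and}\quad\|\tilde B-B\|_\infty\le\eps,
\end{equation}
where $\eps=C_R\{\log(Jp/\alpha)/n\}^{1/2}$ and $\|\cdot\|_\infty$ is the largest absolute entry.
\end{lemma}

Our linking procedures need only \eqref{eq:cal}, so any other calibration that satisfies it may be used. Small DIF effects can also be treated as zeros, by counting them as part of the error in \eqref{eq:cal}.

\subsection{The State of the Art: An $L_1$ Method}

Ouyang et al.\ (2025) choose the decomposition by least absolute deviations. In our notation, they prove consistency under regularity conditions and the following assumption.

\begin{assumption}\label{as:L1}
The true decomposition is the unique minimizer of $\sum_{j,k}a_j|\delta'_{jk}|$.
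\end{assumption}

By their Proposition~1, if all effects have the same sign, this forces every item to be free of DIF in more than half of the countries.

\begin{example}\label{ex}
Let $p=3$, $J=5$ and $a_j=1$. Countries 2 and 3 have no DIF, and country 1 has effects $(0,0,1,2,3)$. Raising $\mu_1$ by one unit relative to the other means gives an equivalent model with effects $(-1,-1,0,1,2)$. The second model satisfies Assumption~\ref{as:L1}: optimizing over $b'_j$ leaves the sum of the row ranges, and $0$ is the unique median of the new effects. If the first model is true and $\mu_1-\mu_2=-1/2$, the $L_1$ estimate of this difference tends to $+1/2$.
\end{example}

\section{Proposed Method}\label{sec:meth}

\subsection{A Connectivity Condition for Model Identification}

We call the pairs $(j,k)$ \emph{cells}, and view them as the edges of the complete bipartite graph on items and countries. The \emph{baseline graph} is $Z=\{(j,k):\delta_{jk}=0\}$. Let $Z_j$ be the set of baseline countries of item $j$, and let $Z^\circ$ be the union of the cycles of $Z$. Define
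\begin{equation}\label{eq:lambda}
\lambda(Z)=\min_{\emptyset\ne A\subsetneq\{1,\dots,p\}}\ \sum_{j=1}^J\min\{|Z_j\cap A|,\ |Z_j\setminus A|\}.
\end{equation}
By Menger's theorem, $\lambda(Z)$ is the largest integer such that any two countries are joined by that many edge-disjoint paths in $Z$. In particular, $\lambda(Z)\le J$, and $\lambda(Z)\ge2$ holds exactly when $Z^\circ$ connects all countries.

The alternating sum of $B$ around a cycle of cells equals that of $\delta'$ for every decomposition. We call $\delta$ \emph{generic} if every cycle with zero alternating sum lies in $Z$. For each pattern $Z$, this excludes only finitely many hyperplanes of values of the nonzero effects. A decomposition is \emph{sparsest} if $\delta'$ has the largest possible number of zeros.

\begin{assumption}\label{as:lex}
Among the sparsest decompositions, all those that minimize $\sum_{j,k}a_j|\delta'_{jk}|$ have $\mu'=\mu$.
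\end{assumption}

\begin{prop}\label{prop:id}
Suppose that $\delta$ is generic.
\begin{enumerate}
\item[(a)] All sparsest decompositions have $\mu'=\mu$ if and only if $\lambda(Z)\ge2$.
\item[(b)] Assumption~\ref{as:L1} implies Assumption~\ref{as:lex}.
\end{enumerate}
\end{prop}

Part (a) answers Q1. The condition $\lambda(Z)\ge2$ holds, for example, if there are two unknown anchor items. It also holds if $Z$ is a single cycle through $p$ items and the $p$ countries, so that each of these items is free of DIF in just two countries. In both cases $2p$ zeros suffice, whatever the signs of the other effects. For effects of one sign, Assumption~\ref{as:L1} needs more than $Jp/2$ zeros.

\subsection{Proposed Estimator}

We say that $(b',\mu')$ \emph{matches} the cell $(j,k)$ if $|\tilde B_{jk}-b'_j-\mu'_k|\le\eps$. Candidate means are always centered. Let
\[
\tilde G(b',\mu')=\sum_{j,k}\tilde a_j|\tilde B_{jk}-b'_j-\mu'_k|.
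\]

\begin{algo}\label{alg}\leavevmode
\begin{description}
\item[Step 1:] Compute $(\tilde a,\tilde B)$ as in Lemma~\ref{lem:first}.
\item[Step 2:] Among all $(b',\mu')$ that match the largest number of cells, let $(\hat b,\hat\mu)$ minimize $\tilde G$.
\item[Step 3 (refit):] Maximize the marginal likelihood over the closure of the parameter region, with $\gamma_{jk}=0$ for every cell that lies on a cycle of matched cells. Call the resulting means $\bar\mu$.
\end{description}
\end{algo}

\begin{prop}\label{prop:cons}
Let $N\to\infty$, $\eps\to0$ and $\sqrt N\eps\to\infty$.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:lex}, $\hat\mu-\mu=O_P(\eps)$. This applies to every generic $\delta$ that satisfies either $\lambda(Z)\ge2$ or Assumption~\ref{as:L1}. In the latter case, $\hat b$ and $\tilde B_{jk}-\hat b_j-\hat\mu_k$ are also consistent for $b$ and $\delta_{jk}$.
\item[(b)] If $\delta$ is generic and $\lambda(Z)\ge2$, then with probability tending to one, $\bar\mu$ equals the maximum likelihood estimator of an oracle who knows $Z$. Hence $\sqrt N(\bar\mu-\mu)$ is asymptotically normal with the oracle's efficient covariance matrix.
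\end{enumerate}
\end{prop}

Part (a) covers the parameters treated by Ouyang et al.\ (2025), up to a null set for each pattern, together with the whole range $\lambda(Z)\ge2$. Some null set must be given up in any such improvement. In Example~\ref{ex}, the first model is generic with $\lambda(Z)=2$, and the second satisfies Assumption~\ref{as:L1} but is not generic. No estimator is consistent at both. Part (b) justifies Wald inference at each fixed parameter value. Selection followed by an oracle refit is used similarly for instrumental variables by Guo et al.\ (2018).

\section{Required Sample Size}\label{sec:size}

To answer Q2 we quantify genericity through a density bound, as in smoothed analysis (Beier and V\"ocking, 2006). Fix $\phi\ge1$ and an integer $\lambda$.

\begin{assumption}\label{as:sm}
The quantities $a,\sigma,b,\mu,Z$ are fixed, and $\lambda(Z)\ge\lambda$. The effects $\delta_{jk}$ with $(j,k)\notin Z$ are random, and each has conditional density at most $\phi$ given the others.
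\end{assumption}

The effects may be dependent, of one sign, and arbitrarily close to zero. Suppose that $n$ students per country take all items. Let $n^*(\lambda)$ be the least $n$ for which some procedure, under every model satisfying Assumption~\ref{as:sm}, has probability at least $0.9$ of correctly ordering all pairs of countries whose means differ by $1/(6\phi)$ or more. For $\lambda\ge2$, put
\[
\kappa=\frac{\lambda p}{(\lambda-2)p+2}.
\]

\begin{prop}\label{prop:size}\leavevmode
\begin{enumerate}
\item[(a)] Let Assumption~\ref{as:sm} hold with $\lambda\ge2$, and suppose that
\[
\eta:=\frac{6Jp^3}{\lambda}\,(8p\phi\eps)^{1/\kappa}\le\frac12.
\]
Outside a set of values of $\delta$ of probability at most $2\eta^\lambda$, the bound \eqref{eq:cal} implies $\|\hat\mu-\mu\|_\infty\le4p\eps$.
\item[(b)] $n^*(1)=\infty$.
\item[(c)] Let $\Lambda=C_R\,p^5\log^2J$ with $C_R$ large enough. If $2\le\lambda\le J$ and $\lambda p$ is even, then
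\[
\phi^2\Big(\frac{J}{\lambda\Lambda}\Big)^{2\kappa}\le n^*(\lambda)\le\phi^2\Big(\frac{\Lambda J}{\lambda}\Big)^{2\kappa}.
\]
The upper bound holds for either parity. It is attained by $\hat\mu$, which uses neither $\lambda$ nor $\phi$.
\end{enumerate}
\end{prop}

For fixed $p$ and $\lambda$ with $\lambda p$ even, $n^*(\lambda)$ thus equals $\phi^2J^{2\kappa}$ up to logarithmic factors. When $\lambda p$ is odd and $\lambda<J$, one may use $n^*(\lambda)\ge n^*(\lambda+1)$.

Identification and feasible estimation have different thresholds. For $\lambda=2$ we have $\kappa=p$, and the sample must be exponential in $p$ once $J\ge240p^2$; see \eqref{eq:low1}. For $\lambda\ge3$ we have $\kappa<3$, and a polynomial sample suffices for every pattern. If $\lambda$ is any fixed fraction of $J$, however small, the sample size is polynomial in $p$ and $\log J$.

\section{Computation}\label{sec:comp}

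Step 2 of Algorithm~\ref{alg} is combinatorial. To answer Q3 we give three replacements. The first two produce a set of cells $\hat Z$, and then obtain $\hat\mu$ from the linear program
\begin{equation}\label{eq:LP}
\text{minimize }\tilde G(b',\mu')\quad\text{subject to matching every cell of }\hat Z.
\end{equation}

\paragraph{Lattice search.} Round $\tilde B/\eps$ to the nearest integer matrix $W$. Form the lattice of vectors $(z,\langle z,W\rangle)$, where $z$ runs over the integer $J\times p$ matrices with zero row and column sums. Compute a reduced basis by the algorithm of Lenstra et al.\ (1982). Let $\hat Z$ be the union of the supports of $z$ over the basis vectors of length at most $Q=5p\,2^{Jp/2}$. Connelly et al.\ (2020) recover a cycle space in this way in a different problem.

\paragraph{Ring search.} Keep a partition of the countries into blocks, initially singletons, and working means $\nu_k$, initially zero. A \emph{ring} of length $q\ge2$ consists of distinct blocks $A_1,\dots,A_q$ and $2q$ distinct cells $(j_i,k_i),(j_i,l_i)$, where $k_i\in A_i$, $l_i\in A_{i+1}$ and $A_{q+1}=A_1$. Put
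\[
v_i=\tilde B_{j_ik_i}-\tilde B_{j_il_i}-\nu_{k_i}+\nu_{l_i}.
\]
Accept a ring if $q\le\ell$ and $|\sum_iv_i|\le2p\eps$, where $\ell$ is a chosen bound. On acceptance, add $(j_1,k_1)$ and $(j_1,l_1)$ to $\hat Z$, translate the working means of $A_2$ so that $v_1=0$, and merge $A_1$ with $A_2$. Repeat until no ring is accepted.

\paragraph{Pairwise search.} For each pair $k<l$, find an interval of length $4\eps$ that contains as many of the $J$ differences $\tilde B_{jk}-\tilde B_{jl}$ as possible. Let $w_{kl}$ be this count and $D_{kl}$ the midpoint. Solve $\hat\mu_k-\hat\mu_l=D_{kl}$ along a spanning tree of maximum total weight $w$. The pairwise step is a form of the clustering idea of Bechger and Maris (2015).

\begin{prop}\label{prop:comp}
Suppose that Assumption~\ref{as:sm} and \eqref{eq:cal} hold. The probabilities below refer to $\delta$.
\begin{enumerate}
\item[(a)] The lattice search takes time polynomial in $J$, $p$ and $\log(R/\eps)$. Except with probability $4^{(Jp)^2}\phi\eps$, it returns $\hat Z=Z^\circ$.
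\item[(b)] The ring search takes $(Jp)^{O(\ell)}$ operations. Except with probability $16p\phi\eps(Jp^2)^\ell$, it returns $\hat Z\subseteq Z$, and $\hat Z$ connects all countries in each of the following cases: $\lambda\ge2$ and $\ell=p$; or $\lambda\ge3$ and $\ell\ge2\lceil\log p/\log(\lambda-1)\rceil$.
\item[(c)] Let $\hat Z\subseteq Z$. If $\hat Z$ connects all countries, the solution of \eqref{eq:LP} satisfies $\|\hat\mu-\mu\|_\infty\le4p\eps$. For any fixed parameter value satisfying Assumption~\ref{as:L1}, its error is $O(\eps)$ whatever $\hat Z$ is.
\item[(d)] The pairwise search takes $O(p^2J\log J)$ operations. Suppose that the pairs of countries with at least $s$ common baseline items form a connected graph, as they do for $s=\lceil4\lambda/p^2\rceil$. If $s\ge2$, then $\|\hat\mu-\mu\|_\infty\le4p\eps$ except with probability $Jp^2\{8eJ\phi\eps/(s-1)\}^{s-1}$.
\end{enumerate}
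\end{prop}

The exceptional set in (a) is a finite union of slabs of width $O(\eps)$ around fixed hyperplanes. Parts (a) and (c) therefore give a polynomial-time linking method that is consistent for almost every $\delta$ with $\lambda(Z)\ge2$, and for almost every $\delta$ satisfying Assumption~\ref{as:L1}. This answers the computational question of Ouyang et al.\ (2025) in their asymptotic setting, although the guarantee needs $\log n$ of order $(Jp)^2$.

Part (b) gives polynomial time \emph{and} polynomial sample size when $\lambda\ge1+p^c$ for a fixed $c>0$. Both are quasi-polynomial for every $\lambda\ge3$. In part (d), if $s\ge1+\log(Jp^2/\alpha)$, then $n\ge C_R\phi^2(J/s)^2\log(Jp/\alpha)$ students give the stated error bound with probability at least $1-2\alpha$. In particular, the pairwise search attains the upper bound of Proposition~\ref{prop:size}(c) when $\lambda\ge2p^2\log J$.

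\section{Concluding Remarks}\label{sec:conc}

A majority of DIF-free cells is not needed to rank countries. For almost all DIF effects, two edge-disjoint paths between any two countries are necessary and sufficient for identification by sparsity. Three paths are the threshold for a polynomial worst-case sample size.

Two gaps remain. Our bounds determine the exponent of $J/\lambda$ but not the exact power of $p$. We also do not know whether polynomial time and polynomial sample size can be achieved together when $3\le\lambda\le p^{o(1)}$.

The results are theoretical, and we report no simulations or data analysis. Unlike the $L_1$ method, our procedures need a tolerance $\eps$. For very sparse baseline graphs the worst-case samples far exceed those of any real assessment, and Proposition~\ref{prop:size} shows that no method avoids this. The pairwise search, with a fixed fraction of shared baseline items, is the natural candidate for empirical study.

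\appendix
\renewcommand{\thesection}{A\arabic{section}}
\section{Proofs}

We use two observations repeatedly. First, let \eqref{eq:cal} hold, let $(b',\mu')$ match $(j,k)$ and $(j,l)$, and put $x=\mu'-\mu$. Then
\begin{equation}\label{eq:link}
|\delta_{jk}-\delta_{jl}-(x_k-x_l)|\le4\eps.
\end{equation}
If matched baseline cells connect a set $A$ of countries, it follows that
\begin{equation}\label{eq:path}
|x_k-x_l|\le4(|A|-1)\eps\qquad(k,l\in A).
\end{equation}
When $A$ contains all countries, $\sum_kx_k=0$ gives $\|x\|_\infty\le4p\eps$.

Second, let Assumption~\ref{as:sm} hold and let $S$ be a set of non-baseline cells. For $e\in S$, let $I_e$ be an interval of length $u$ that depends only on the effects outside $S$. Integrating out one effect at a time gives
\begin{equation}\label{eq:anti}
P(\delta_e\in I_e\text{ for all }e\in S)\le(\phi u)^{|S|}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:first}}

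Let $f(\xi)=\psi(s\xi+u)$ with $s>0$ and $\xi\sim\mathcal N(0,1)$. The mean $Ef$ has positive derivative in $u$ and takes every value in $(0,1)$, so $(s,Ef)$ are smooth coordinates. With $Ef$ held fixed, $\partial f/\partial s=(\xi-\xi_0)\psi'(s\xi+u)$, where the constant $\xi_0$ makes this expression have mean zero. If $g$ is the response function of another item, then
\[
\frac{\partial}{\partial s}E(fg)=E\big[(\xi-\xi_0)\,\psi'(s\xi+u)\,\{g(\xi)-g(\xi_0)\}\big]>0.
\]

For three items, map the six parameters to the three marginal and three pairwise probabilities of success. With the marginals fixed, each pairwise probability is strictly increasing in both of its slopes. Suppose that two parameter values have the same image and that $s_1<s_1'$. Then $s_2>s_2'$ and $s_3>s_3'$, so the probabilities for the pair $(2,3)$ differ, a contradiction. The map is therefore injective.

The Jacobian of the pairwise probabilities in the slopes has rows with signs $(+,+,0)$, $(+,0,+)$ and $(0,+,+)$, so its determinant is negative. The inverse map is thus Lipschitz on the image of the compact box $[R^{-2},R^2]^3\times[-R^2,R^2]^3$.

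For each item and country, fit the six empirical probabilities of its triple by minimizing the largest discrepancy over this box. By Hoeffding's inequality, with probability at least $1-\alpha$, all $6Jp$ empirical probabilities are accurate to $\{\log(12Jp/\alpha)/(2n)\}^{1/2}$. This estimates $s_{jk}=a_j\sigma_k$ and $u_{jk}=a_jB_{jk}$ to the stated order. Finally, $a_j=s_{j1}/s_{11}$ and $B_{jk}=u_{jk}/a_j$ are Lipschitz functions on the box. \qed

\subsection{Proof of Proposition~\ref{prop:id}}

To \emph{shift} a set $U$ of vertices by $c$, add $c$ to $\mu'_k$ for the countries in $U$, subtract $c$ from $b'_j$ for the items in $U$, and recenter. Only the cells with exactly one end in $U$ change, each by $\pm c$.

If the zero set of $\delta'$ is disconnected as a graph on all $J+p$ vertices, a suitable shift of one component creates a new zero and destroys none. Every zero set thus extends to a connected zero set, and sparsest decompositions have connected zero sets. A connected zero set determines the decomposition, so there are finitely many sparsest decompositions. None of this uses genericity.

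Now let $\delta$ be generic. A cycle in the zero set $Z'$ of any decomposition has zero alternating sum, so it lies in $Z$. If $Z'$ is connected, then $|Z'|$ equals $J+p-1$ plus the dimension of its cycle space. Since $Z$ extends to a connected zero set, we obtain:
\begin{equation}\label{eq:char}
\text{$\delta'$ is sparsest if and only if $Z'$ is connected and has the same cycles as $Z$.}
\end{equation}

(a) If $\lambda(Z)\ge2$, then $Z^\circ$ connects all countries. By \eqref{eq:char}, every sparsest $\delta'$ vanishes on $Z^\circ$. Hence $\mu'-\mu$ is constant, and so it is zero.

If $\lambda(Z)\le1$, take any sparsest decomposition. By \eqref{eq:char}, some bridge of $Z'$ separates two countries. Both sides of the bridge contain a country, so every item has a cell that crosses between the sides. All crossing cells except the bridge are nonzero. Shift one side so that one of these cells becomes zero. At most one zero is lost, so the result is again sparsest, and its means are different.

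(b) If $Z$ were disconnected, shifting a component by $c$ would make $\sum a_j|\delta'_{jk}|$ an affine function of $c$ near zero. This contradicts Assumption~\ref{as:L1}. So $Z$ is connected, and the true decomposition is sparsest by \eqref{eq:char}. By Assumption~\ref{as:L1}, it is the only minimizer in Assumption~\ref{as:lex}. \qed

\subsection{Proof of Proposition~\ref{prop:cons}}

(a) By Lemma~\ref{lem:first}, \eqref{eq:cal} holds with probability tending to one, and we work on this event. Let $\mathcal D$ be the finite set of sparsest decompositions, each with $z_0$ zeros. Every member of $\mathcal D$ matches at least $z_0$ cells.

Let $F$ be the set matched by any $(b',\mu')$. On each cycle of $F$, the alternating sum of $B$ is at most $4p\eps$ in absolute value. There are finitely many cycles, so for small $\eps$ these sums vanish. Solving $B_{jk}=b''_j+\mu''_k$ on a spanning forest of $F$ then gives a decomposition that vanishes on $F$. Hence $|F|\le z_0$.

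The maximum number of matches is therefore $z_0$, and every member of $\mathcal D$ attains it. The set matched by $(\hat b,\hat\mu)$ is the zero set of some member of $\mathcal D$. This set is connected, so $(\hat b,\hat\mu)$ lies within $O(\eps)$ of that member.

Within $O(\eps)$ of a member of $\mathcal D$, the value of $\tilde G$ is $\sum a_j|\delta'_{jk}|+O(\eps)$. For small $\eps$, the selected member thus minimizes this sum over $\mathcal D$. Assumption~\ref{as:lex} gives $\hat\mu-\mu=O(\eps)$. The other claims follow from Proposition~\ref{prop:id}, whose proof shows that under Assumption~\ref{as:L1} the selected member is the truth.

(b) By the above and \eqref{eq:char}, Step 3 constrains exactly the cells of $Z^\circ$. If an item has two baseline countries, neither of these cells is a bridge, since a bridge would separate the two countries. So each cell of $Z\setminus Z^\circ$ is the only baseline cell of its item, and its constraint is absorbed by the free parameter $b_j$. The constraints on $Z$ and on $Z^\circ$ thus allow the same pairs $(B,\mu)$, and the two estimators coincide.

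In the oracle model, $B$ lies in a linear subspace and $\mu$ is a linear function of $B$. The observations are i.i.d.\ on a finite set, with smooth positive probabilities. By the proof of Lemma~\ref{lem:first}, the map from $(a,\sigma,B)$ to these probabilities is injective and has injective derivative, so the Fisher information is nonsingular. The truth is interior to a compact parameter set. Asymptotic normality and efficiency follow from standard likelihood theory (van der Vaart, 1998, Chapters 5 and 8). \qed

\subsection{Proof of Proposition~\ref{prop:size}: Upper Bounds}

Let $F$ be the set matched by $(\hat b,\hat\mu)$, and put $T=F\cap Z$ and $x=\hat\mu-\mu$. Write $F_j$ and $T_j$ for the countries that these sets contain in row $j$. The components of $T$ partition the countries into classes $A_1,\dots,A_r$. If $r=1$, then \eqref{eq:path} gives the claim. We show that $r\ge2$ forces an unlikely event that depends on $\delta$ alone.

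\paragraph{Many non-baseline cells are matched.} By maximality, every $F_j$ is nonempty. Comparison with the truth, after adjusting $b_j$ for the items with $Z_j=\emptyset$, gives $|F|\ge\sum_j\max(|Z_j|,1)$.

Choose a \emph{pivot} $l(j)\in F_j$, taking it in $T_j$ whenever $T_j\ne\emptyset$. Call a cell of $F\setminus Z$ an \emph{excess cell} if it is not a pivot. Each $T_j$ lies in one class, so the number of excess cells is
\begin{align*}
\sum_j\{|F_j|-\max(|T_j|,1)\}&\ge\sum_j\big(|Z_j|-\max_i|Z_j\cap A_i|\big)\\
&\ge\frac12\sum_{i=1}^r\sum_j\min\{|Z_j\cap A_i|,|Z_j\setminus A_i|\}\ \ge\ \frac{\lambda r}2.
\end{align*}
For the second inequality, bound the minimum by $|Z_j\setminus A_i|$ for a class containing the largest part of $Z_j$, and by $|Z_j\cap A_i|$ for the other classes.

\paragraph{These cells satisfy many constraints.} Select $t=\lceil\lambda r/2\rceil$ excess cells. For each selected $(j,k)$, record $(j,k,l(j),i,i')$, where $k\in A_i$ and $l(j)\in A_{i'}$. The number of possible sets of $t$ records is at most
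\[
(eJp^2r^2/t)^t\le(6Jp^3/\lambda)^t.
\]
View each record as an edge $ii'$ of a multigraph on $\{1,\dots,r\}$, with loops allowed. Choose a spanning forest by a fixed rule. At least $t-r+1$ edges lie outside it, and each of them closes a cycle with forest edges.

Sum \eqref{eq:link} around such a cycle, and apply \eqref{eq:path} inside each of its classes. This gives
\begin{equation}\label{eq:cyc}
\Big|\sum\pm(\delta_{jk}-\delta_{j,l(j)})\Big|\le4\eps\sum_{A_i\text{ on the cycle}}|A_i|\le4p\eps.
\end{equation}
The excess cell of the non-forest edge occurs once in this sum. All other terms belong to pivots or to forest edges. For a fixed set of records, \eqref{eq:anti} therefore bounds the probability of all the inequalities \eqref{eq:cyc} by $(8p\phi\eps)^{t-r+1}$. Here $8p\phi\eps\le1$ because $\eta\le1/2$ and $\lambda\le J$.

\paragraph{Union bound.} Since $(r-1)/t\le2(p-1)/(\lambda p)=1-1/\kappa$, we have $t-r+1\ge t/\kappa$. The total probability for a given $r$ is thus at most $\eta^t$. As $r$ runs from $2$ to $p$, the integer $t$ increases strictly from $\lambda$. The sum over $r$ is at most $2\eta^\lambda$, which proves (a).

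For the upper bound in (c), take $\alpha=0.05$ in Lemma~\ref{lem:first}. We have $\eta\le0.1$ as soon as
\[
n\ge C_R\,p^2\phi^2(60Jp^3/\lambda)^{2\kappa}\log(20Jp).
\]
Since $\kappa\ge1$, this threshold is at most $\phi^2(\Lambda J/\lambda)^{2\kappa}$. The failure probability is then at most $0.07$, and $8p\eps<1/(6\phi)$, so all the required pairs are ordered correctly. \qed

\subsection{Proof of Proposition~\ref{prop:size}: Lower Bounds}

Put $\Delta=1/(6\phi)$. Let $P_+$ and $P_-$ be laws of the data obtained by mixing models that satisfy Assumption~\ref{as:sm}, with $\mu_1-\mu_2\ge\Delta$ and $\mu_1-\mu_2\le-\Delta$ respectively. A successful procedure forces $\TV(P_+,P_-)\ge0.8$, where $\TV$ is total variation distance. We bound this distance by the standard second-moment and moment-matching methods. In all constructions $a_j=\sigma_k=1$, and the centering of $\mu$ is absorbed into $b$. Revealing the variables $\xi_i$ can only increase total variation.

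\paragraph{Part (b).} Let $b_j=0$, and let $\mu_k=B_{jk}=0$ for $k\ge2$. Let the $B_{j1}$ be independent, with $B_{21}$ uniform on $[-7\Delta,-\Delta]$ and the others uniform on $[\Delta,7\Delta]$. Take $\mu_1=B_{11}$ under $P_+$ and $\mu_1=B_{21}$ under $P_-$. Given $\mu$, both models satisfy Assumption~\ref{as:sm} with $\lambda=1$. Since $P_+=P_-$, no sample size suffices.

\paragraph{A bound for every $\lambda$.} Take no DIF, $\mu_1=\pm\Delta$, and the other means zero. The Kullback--Leibler divergence is at most that of the proficiencies, which is $2n\Delta^2$. Pinsker's inequality gives $\TV\le\sqrt n\Delta$, so
\begin{equation}\label{eq:low0}
n^*(\lambda)\ge\phi^2.
\end{equation}

\paragraph{A bound for small $\lambda$.} We show that if $\lambda p$ is even and $J\ge30\lambda^2p^2$, then
\begin{equation}\label{eq:low1}
n^*(\lambda)\ge\frac{\phi^2}{\lambda p}\Big(\frac{J}{30\lambda^2p^2}\Big)^{2\kappa}.
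\end{equation}
Let $H$ be the multigraph on the countries that consists of $\lfloor\lambda/2\rfloor$ copies of a $p$-cycle, together with the antipodal matching if $\lambda$ is odd. It is $\lambda$-regular and $\lambda$-edge-connected, and it has $t=\lambda p/2$ edges.

A set of $v<p$ vertices spans at most $\lambda(v-1)/2\le t(v-1)/(p-1)$ edges, and the last bound also holds for $v=p$. For an edge set $F$, let $\operatorname{rk}F$ be the size of its spanning forest. Summing over the components of $F$ gives $|F|\le t\operatorname{rk}F/(p-1)$, that is,
\begin{equation}\label{eq:rank}
|F|-\operatorname{rk}F\le|F|/\kappa.
\end{equation}

Put $M=\lfloor J/t\rfloor\ge J/(2t)\ge60t$, $L=\lfloor\{M/(60t)\}^\kappa\rfloor$ and $h=\Delta/L$. Orient the edges of $H$, and give each edge $(k,l)$ its own pool of $M$ items. Define a null law for $B$ as follows. For items in the pool of $(k,l)$, set $B_{jl}=0$. All other entries are independent and uniform on $[-3\Delta,3\Delta)$. We divide this interval into $6L$ bins of length $h$.

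Under $P_\pm$, draw the ratios $\mu_k/h$ independently and uniformly from $\{1,\dots,L\}$, and then add $\pm2\Delta$ to $\mu_1$. In the pool of $(k,l)$ put $b_j=-\mu_l$, and put $b_j=0$ outside the pools. Draw $B$ from the null law. In each pool, choose one item uniformly and reset its entry to $B_{jk}=\mu_k-\mu_l$. Given $\mu$ and the chosen items, $\lambda(Z)=\lambda$ and the nonzero effects are independent with density $\phi$. Also $\pm(\mu_1-\mu_2)\ge\Delta$.

Now add an independent uniform variable on $[0,h)$ to each of the $t$ reset entries. Changing a logit by at most $h$ changes a Bernoulli law by at most $h^2/8$ in Kullback--Leibler divergence. By Pinsker's inequality, this step changes the law of the data by at most $h\sqrt{nt}/4$ in total variation.

The perturbed law of $B$ has the following likelihood ratio with respect to the null:
\[
\mathcal R=E_\mu\prod_{(k,l)\in H}\frac{6L}{M}\sum_{j\text{ in the pool}}\mathbf 1\{0\le B_{jk}-(\mu_k-\mu_l)<h\}.
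\]
Let $\mu'$ be an independent copy of $\mu$. The pools are independent under the null, so
\begin{align*}
E\mathcal R^2&=E_{\mu,\mu'}\prod_{(k,l)\in H}\Big(1-\frac1M+\frac{6L}M\mathbf 1\{\mu_k-\mu'_k=\mu_l-\mu'_l\}\Big)\\
&\le\sum_{F\subseteq H}\Big(\frac{6L}M\Big)^{|F|}L^{-\operatorname{rk}F}\ \le\ \Big(1+\frac{6L^{1/\kappa}}M\Big)^t\ \le\ e^{0.1}.
\end{align*}
The first inequality holds because the variables $\mu_k-\mu'_k$ are independent and have atoms of mass at most $1/L$. The second uses \eqref{eq:rank}.

Each perturbed law is thus within $\frac12(e^{0.1}-1)^{1/2}<0.17$ of the null, and $\TV(P_+,P_-)\le0.34+h\sqrt{nt}/2$. Success requires $n\ge0.84/(th^2)\ge30\phi^2L^2/t$. Since $L\ge\frac12\{J/(120t^2)\}^\kappa$, this proves \eqref{eq:low1}.

\paragraph{A bound for large $\lambda$.} Put $m=\lceil\log_2J\rceil$. We show that if $\lambda\ge16$ and $J\ge6\lambda m^2$, then
\begin{equation}\label{eq:low2}
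n^*(\lambda)\ge\frac{\phi^2J^2}{576\,\lambda^2m^4}.
\end{equation}
Let $\rho=2\lambda/J\le1/3$ and $h=3\rho m^2/\phi\le1/\phi$. With $P_i$ the Legendre polynomials, define
\[
K(x)=\sum_{i<m}(i+\tfrac12)P_i(0)P_i(x)\ \text{ on }[-1,1],\qquad K=0\text{ elsewhere}.
\]
Then $|K|\le m^2/2$, and $\int Kf=f(0)$ for all polynomials $f$ of degree less than $m$. Put $K_h(x)=K(x/h)/h$, so that $\rho|K_h|\le\phi/6$. Let $g$ be the uniform density on $[-9\Delta,9\Delta]$, which has height $\phi/3$.

Take $b_j=0$, $\mu_k=B_{jk}=0$ for $k\ge2$, and $\mu_1=\tau=\pm\Delta$. Independently for each $j$, set $B_{j1}=\tau$ with probability $\rho$. Otherwise draw $B_{j1}$ from
\[
\{g(x)-\rho K_h(x-\tau)\}/(1-\rho),
\]
which is a probability density bounded by $\phi$. By Chernoff's bound, column 1 has at least $\lambda$ baseline cells except with probability $e^{-\lambda/4}<0.02$. Conditioning on this event defines $P_\pm$. As the null law we take $B_{j1}$ i.i.d.\ with density $g$.

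Given the $\xi_i$, the items are independent. Let $\pi_x$ be the probability vector, indexed by $\{0,1\}^n$, of the responses of country 1 to an item with $B_{j1}=x$. It extends holomorphically to the disc $|x-\tau|\le n^{-1/2}$. For complex $w$ we have $|1+e^w|\ge(1+|e^w|)\cos(\operatorname{Im}w/2)$. On this disc, therefore,
\[
\|\pi_x\|_1\le\{\cos(\operatorname{Im}x/2)\}^{-n}\le\{1-1/(8n)\}^{-n}\le2.
\]
By Cauchy's estimate, the $i$th Taylor coefficient at $\tau$ has norm at most $2n^{i/2}$.

Suppose that $h\sqrt n\le1/4$. The Taylor polynomial of degree $m-1$ then approximates $\pi_x$ within $3\cdot4^{-m}$ for $|x-\tau|\le h$. Before conditioning, the law of the responses to one item differs from its null law by
\[
\rho\Big\|\pi_\tau-\int\pi_xK_h(x-\tau)\,dx\Big\|_1\le3\rho m^24^{-m}\le4^{-m}.
\]
Summing over items bounds the total variation by $J4^{-m}/2\le1/6$. Hence $\TV(P_+,P_-)\le2(1/6+0.02)<0.8$. Success thus requires $n>1/(16h^2)$, which is \eqref{eq:low2}.

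\paragraph{Conclusion.} If $J<\lambda\Lambda$, the lower bound in (c) follows from \eqref{eq:low0}. Assume that $J\ge\lambda\Lambda$.

If $\lambda\le16\log J$, then $\Lambda\ge30\lambda^{3/2}p^{5/2}$. The bound follows from \eqref{eq:low1} and $\kappa\ge1$.

If $\lambda>16\log J$, then $\kappa-1\le2/(\lambda-2)\le3/\lambda$, so $\{J/(\lambda\Lambda)\}^{\kappa-1}\le2$. The bound follows from \eqref{eq:low2} and $\Lambda\ge48m^2$. \qed

\subsection{Proof of Proposition~\ref{prop:comp}}

(a) We use two results of Lenstra et al.\ (1982, Propositions 1.12 and 1.26). A reduced basis of an integer lattice of rank $d$ can be computed in polynomial time. If the lattice contains $u$ independent vectors of length at most $\beta$, then the first $u$ reduced vectors have length at most $2^{(d-1)/2}\beta$.

Our lattice has rank $(J-1)(p-1)$, with a basis given by the 4-cycles through the cell $(1,1)$. For each $z$ we have $\langle z,B\rangle=\langle z,\delta\rangle$, and $\|\eps W-B\|_\infty\le2\eps$. A signed cycle of $Z$ has at most $2p$ cells, so it gives a lattice vector of length at most $(2p+16p^2)^{1/2}\le5p$. If the cycle space of $Z$ has dimension $u$, at least $u$ reduced vectors therefore have length at most $Q$.

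Any lattice vector of length at most $Q$ satisfies $|\langle z,\delta\rangle|\le3JpQ\eps$. For a fixed $z$ with a nonzero entry outside $Z$, this has probability at most $6JpQ\phi\eps$ by \eqref{eq:anti}. There are at most $(3Q)^{Jp}$ candidates. Since $Jp\ge6$ and $3Q\le2^{3Jp/2}$, the union has probability at most $4^{(Jp)^2}\phi\eps$.

Outside this event, all the short reduced vectors belong to the cycle space of $Z$. At least $u$ of them are independent, so they span it. The union of their supports is $Z^\circ$.

(b) Consider all sequences of $q\le\ell$ triples $(j_i,k_i,l_i)$ whose $2q$ cells are distinct and not all in $Z$. There are at most $2(Jp^2)^\ell$ of them. By \eqref{eq:anti}, except with the stated probability, each satisfies
\begin{equation}\label{eq:sep}
\Big|\sum_i(\delta_{j_ik_i}-\delta_{j_il_i})\Big|>4p\eps.
\end{equation}
Put $x=\nu-\mu$. We show by induction that $x$ has range at most $2(|A|-1)\eps$ on every block $A$. Given this, for any ring,
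\[
\Big|\sum_iv_i-\sum_i(\delta_{j_ik_i}-\delta_{j_il_i})\Big|\le2q\eps+2\eps\sum_i(|A_i|-1)\le2p\eps.
\]
By \eqref{eq:sep}, a ring of length at most $\ell$ is accepted exactly when all its cells lie in $Z$. The translation makes $|x_{k_1}-x_{l_1}|\le2\eps$, which preserves the induction hypothesis. Thus $\hat Z\subseteq Z$, and $\hat Z$ connects each block.

It remains to find a short ring in $Z$ whenever there are at least two blocks. Discard the items with fewer than two baseline countries. If an item has two baseline cells in the same block, attach it to one such block. Call the other items free. Form the multigraph whose vertices are the free items and the blocks with their attached items, and whose edges are the baseline cells between different vertices.

By \eqref{eq:lambda}, every block has degree at least $\lambda$. Every free item has degree at least two, and is adjacent only to blocks, at most once to each. For $\lambda\ge2$ there is therefore a cycle, and every cycle contains between $2$ and $p$ blocks.

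For $\lambda\ge3$, put $m=\lceil\log p/\log(\lambda-1)\rceil$. From a given block there are at least $\lambda(\lambda-1)^{m-1}>p$ non-backtracking walks that stop at their $m$th further visit to a block. Two of them stop at the same block. Their union contains a cycle with at most $2m$ blocks.

Such a cycle gives a ring in $Z$. A passage through a free item supplies two cells of that item. An edge directly between two blocks belongs to an item attached to one of them, and we pair it with a baseline cell of that item inside its block. An attached item occurs in at most two edges of the cycle and has two such cells, so all cells can be chosen distinct. The search makes at most $p-1$ merges, which gives the running time.

(c) The truth is feasible for \eqref{eq:LP}, and the first claim follows from \eqref{eq:path}. For the second, let $G(b',\mu')=\sum a_j|B_{jk}-b'_j-\mu'_k|$. By \eqref{eq:cal},
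\[
(1-R\eps)G-O(\eps)\le\tilde G\le(1+R\eps)G+O(\eps)
\]
uniformly, so $G(\hat b,\hat\mu)\le G(b,\mu)+O(\eps)$. Under Assumption~\ref{as:L1}, the convex piecewise linear function $G$ has a unique minimizer. It therefore grows at least linearly away from $(b,\mu)$, and the error is $O(\eps)$.

(d) Let $s_{kl}$ be the number of common baseline items of $k$ and $l$. The sum in \eqref{eq:lambda} is at most $\sum_{k\in A,\,l\notin A}s_{kl}$. Every cut is thus crossed by a pair with $s_{kl}\ge4\lambda/p^2$, which justifies the stated value of $s$.

The differences of common baseline items lie within $2\eps$ of $\mu_k-\mu_l$, so $w_{kl}\ge s_{kl}$. Each edge of a maximum spanning tree is heaviest across the cut that it defines. Hence every tree edge has $w_{kl}\ge s$.

Suppose that the interval of a tree edge contains no common baseline item. Then $s$ items, each with a non-baseline cell in column $k$ or $l$, have differences $B_{jk}-B_{jl}$ within an interval of length $8\eps$. Choose the pair, the item with the smallest difference, and the other $s-1$ items. By \eqref{eq:anti}, this event has probability at most
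\[
p^2J\binom{J}{s-1}(8\phi\eps)^{s-1}\le Jp^2\Big(\frac{8eJ\phi\eps}{s-1}\Big)^{s-1}.
\]
Otherwise $|D_{kl}-(\mu_k-\mu_l)|\le4\eps$ on every tree edge, and summing along paths gives the error bound. Sorting the differences for each pair gives the running time. \qed

\section*{References}
\small
\begin{description}
\item Bechger, T. M. and Maris, G. (2015). A statistical test for differential item pair functioning. \emph{Psychometrika}, 80, 317--340.
\item Beier, R. and V\"ocking, B. (2006). Typical properties of winners and losers in discrete optimization. \emph{SIAM Journal on Computing}, 35, 855--881.
\item Chen, Y. and Goldsmith, A. J. (2014). Information recovery from pairwise measurements. arXiv:1404.7105.
\item Chen, Y., Suh, C. and Goldsmith, A. J. (2016). Information recovery from pairwise measurements. \emph{IEEE Transactions on Information Theory}, 62, 5881--5905.
\item Chen, Y., Li, C., Ouyang, J. and Xu, G. (2023). DIF statistical inference without knowing anchoring items. \emph{Psychometrika}, 88, 1097--1122.
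\item Connelly, R., Gortler, S. J. and Theran, L. (2020). Reconstruction in one dimension from unlabeled Euclidean lengths. arXiv:2007.06550.
\item Davies, P. L. (2012). Interactions in the analysis of variance. \emph{Journal of the American Statistical Association}, 107, 1502--1509.
\item Guo, Z., Kang, H., Cai, T. T. and Small, D. S. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. \emph{Journal of the Royal Statistical Society, Series B}, 80, 793--815.
\item Lenstra, A. K., Lenstra, H. W. and Lov\'asz, L. (1982). Factoring polynomials with rational coefficients. \emph{Mathematische Annalen}, 261, 515--534.
\item Lerman, G. and Shi, Y. (2022). Robust group synchronization via cycle-edge message passing. \emph{Foundations of Computational Mathematics}, 22, 1665--1741.
\item Muth\'en, B. and Asparouhov, T. (2014). IRT studies of many groups: The alignment method. \emph{Frontiers in Psychology}, 5, 978.
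\item Ouyang, J., Chen, Y., Li, C. and Xu, G. (2025). Accounting for measurement bias: A new framework for reliable country ranking in large-scale educational assessments. arXiv:2505.16608.
\item Pohl, S., Schulze, D. and Stets, E. (2021). Partial measurement invariance: Extending and evaluating the cluster approach for identifying anchor items. \emph{Applied Psychological Measurement}, 45, 477--493.
\item Robitzsch, A. (2025). Comparing robust Haberman linking and invariance alignment. \emph{Stats}, 8, 3.
\item Terbeck, W. and Davies, P. L. (1998). Interactions and outliers in the two-way analysis of variance. \emph{Annals of Statistics}, 26, 1279--1305.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item Wallin, G. and Huang, Q. (2026). Differential item functioning: Methodological advances in detection, identification, and interpretation. arXiv:2611.31696.
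\end{description}

\end{document}
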